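# A short proof of the action–index relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chance, Ginzburg and Gürel proved that, under either of two hypotheses on quantum cohomology, a Hamiltonian diffeomorphism with finitely many periodic orbits has several fixed points with equal augmented action. We give a short proof from the basic properties of spectral invariants. Each hypothesis supplies a non-nilpotent class $u$. For one large iterate of the map, the augmented actions of the orbits selected by $u,u^2,u^3,\dots$ cannot increase, so they are eventually constant. The argument also weakens the hypotheses and improves the bound.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected monotone symplectic manifold, so that $[\omega]=\lambda c_1$ on $\pi_2(M)$ with $\lambda\ge0$. Assume that its minimal Chern number $N$ satisfies $0<N<\infty$. Fix a field $\mathbb F$, and let
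$$QH=H^*(M;\mathbb F)\otimes\mathbb F[q,q^{-1}],\qquad |q|=2N,$$
be the quantum cohomology. All classes below are homogeneous, so completing in $q$ would change nothing. Powers refer to the quantum product $*$.

Let $H$ be a one-periodic Hamiltonian with time-one map $\varphi$, and let $\mathcal P$ be its set of contractible one-periodic orbits. The *augmented action* of $x\in\mathcal P$ is
$$\tilde{\mathcal A}_H(x)=\mathcal A_H(\bar x)-\tfrac\lambda2\,\Delta_H(\bar x),$$
where $\mathcal A$ is the action, $\Delta$ is the mean index, and $\bar x$ is $x$ with any capping.

**Theorem A** ([CGG, Theorem 1.1]). *Suppose that $H$ has finitely many periodic orbits. Then $\mathcal P$ contains $\ell$ distinct orbits with equal augmented action in each of the following cases.*

*(i) There is a relation $u_0*u_1*\cdots*u_\ell=q^\nu u_0\ne0$, where $\nu>0$, the classes $u_1,\dots,u_\ell$ have positive degree, and $|u_1|+\dots+|u_{\ell-1}|<2N$. Moreover, $\nu=1$ or $H$ is non-degenerate.*

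*(ii) $H$ is non-degenerate, a class $u$ of positive degree satisfies $u^D\neq0$ for $D=\lceil 2N|\mathcal P|/|u|\rceil+1$, and $\ell=\lfloor 2N/|u|\rfloor$.*

For degenerate $H$, the factors $u_1,\dots,u_\ell$ in (i) are understood to contain no negative powers of $q$. This convention is not written in [CGG], but without it the condition $\nu=1$ is no restriction and the proof given there fails; see Section 6. For non-degenerate $H$ we allow arbitrary classes.

### Previous work

Ginzburg and Gürel introduced the augmented action and observed that its distinct values drift apart under iteration. They obtained two orbits with equal augmented action on a class of manifolds, and $n+1$ such orbits on $\mathbb{CP}^n$ when there are exactly $n+1$ periodic orbits [GG1, Corollary 1.11 and Theorem 1.12]. Theorem A generalizes these results. Later they refined the relations by identifying the common value with an asymptotic spectral invariant [GG2, Section 5].

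Separately, Schwarz proved that a non-nilpotent class in $H^d(M)$, $d>0$, forces at least $2N/d$ fixed points [S1, Corollary 1.3]. See [Go] for a treatment by spectral invariants. That result does not concern augmented actions.

The proof of Theorem A in [CGG] builds a periodic "ladder" of classes and chooses action carriers equivariantly under recapping. It extracts an infinite sequence of primes along which the carriers agree, counts the rungs between two orbits both by action and by index, and passes to the limit. Case (ii) needs a second construction that imitates a ladder. Both cases quote a Lusternik–Schnirelmann inequality from [GG1].

### What is new

We deduce both cases from one statement about one iterate. When $\mathcal P$ is finite, let $\delta$ be the least distance between distinct values of $\tilde{\mathcal A}_H$ on $\mathcal P$, with $\delta=\infty$ if there is only one value.

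**Theorem B.** *Let $\lambda>0$ and let $\mathcal P$ be finite. Suppose that, for some integer $k>2n\lambda/\delta$, every contractible $k$-periodic orbit of $H$ is an iterate $x^k$ with $x\in\mathcal P$. Let $u\in QH$ be non-nilpotent, of degree $d>0$. Then some level set $S\subset\mathcal P$ of $\tilde{\mathcal A}_H$ satisfies:*

*(a) $|S|\ge 2N/\gcd(2N,d)$, if all the orbits $x^k$ are non-degenerate;*

*(b) $|S|\ge 2N/d$, if $u\in H^d(M;\mathbb F)$.*

The new step is the monotonicity argument in Section 4. It replaces the ladders, the equivariant choices, the sequence of primes and the double count. We also prove the Lusternik–Schnirelmann inequality that (b) needs, so no result of [CGG], [GG1], [GG2] or [S1] is used.

Theorem B strengthens Theorem A in three ways:

- Only one period, above an explicit threshold, has to be controlled.
- In (i), degenerate $H$ is allowed for every $\nu$.
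- In (ii), the bound $\lfloor 2N/|u|\rfloor$ improves to $2N/\gcd(2N,|u|)$.

## 2. Standard facts

In Sections 2–4 we assume $\lambda>0$. Multiplying $\omega$ and $H$ by $2/\lambda$ preserves the flow and the ratio $\lambda/\delta$, so we normalize $\lambda=2$. Then $\tilde{\mathcal A}=\mathcal A-\Delta$.

An *orbit* of a Hamiltonian $G\colon[0,1]\times M\to\mathbb R$ means a contractible closed trajectory $x\colon[0,1]\to M$. We use the signs of [CGG]. The action of $x$ with capping $w$ is $\int_0^1G_t(x(t))\,dt-\int_w\omega$. A critical point $p$ of a small Morse function, with the constant capping, has Conley–Zehnder index $\mu=\operatorname{ind}(p)-n$. Recapping changes $\mathcal A$, $\Delta$ and $\mu$ by the same multiple of $2N$. The mean index is continuous and homogeneous under iteration, and $|\Delta-\mu|\le n$ for non-degenerate orbits [SZ].

The spectral invariants $c(v,G)\in\mathbb R$, defined for $0\ne v\in QH$, have the following standard properties; see [S2], [Oh] and [MS, Section 12.4].

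- **(S1)** If $G$ is non-degenerate, then $c(v,G)=\mathcal A_G(\bar x)$ for a capped orbit with $\mu(\bar x)=n-|v|$.
- **(S2)** $c(v,G)-c(v,K)\le\max(G-K)$. In particular, $c(v,\cdot)$ is monotone and continuous.
- **(S3)** If $v*w\neq0$, then $c(v*w,G\#K)\le c(v,G)+c(w,K)$. Here $(G\#K)_t=G_t+K_t\circ(\varphi_G^t)^{-1}$ generates $\varphi_G^t\varphi_K^t$.
- **(S4)** $c(v,0)=0$ for $0\neq v\in H^*(M;\mathbb F)$.

It follows that every $G$, degenerate or not, has a capped orbit $\bar x$ with
$$c(v,G)=\mathcal A_G(\bar x),\qquad 0\le c(v,G)+|v|-\tilde{\mathcal A}_G(x)\le 2n. \tag{1}$$
Indeed, the middle expression equals $\Delta_G(\bar x)+|v|$, so for non-degenerate $G$ this follows from (S1) and $|\Delta-\mu|\le n$. In general, approximate $G$ smoothly by non-degenerate Hamiltonians. A subsequence of the resulting orbits converges to an orbit $x$ of $G$. Their actions are bounded by (S2), so they induce only finitely many classes of cappings of $x$. Pass to a subsequence inducing a single class and take the limit.

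## 3. A strict inequality

The following lemma is needed only for part (b). It is due to Ginzburg and Gürel [GG1, Proposition 6.2], and the perturbation in its proof follows [GG1] and [Ho].

**Lemma.** *Suppose that $G$ has finitely many orbits, that $u\in H^d(M;\mathbb F)$ with $d>0$, and that $v*u\ne0$. Then $c(v*u,G)<c(v,G)$.*

*Proof.* Let $X$ be the finite set of initial points of the orbits of $G$. Choose a Morse function $g$ that is positive on $X$ and negative at every critical point of index less than $2n$. To get one, shift any Morse function so that its maximum is positive and its other critical values are negative. Then compose it with a diffeomorphism that moves $X$ into the region where it is positive.

Put $f=\chi g$, where $\chi\colon M\to[0,1]$ is smooth, vanishes on an open set $U\supset X$, and equals $1$ on $\{g\le0\}$. Thus $f\le g$ and $f|_U=0$.

For small $s\ge0$, every orbit of $G\#sf$ starts in $U$. Otherwise a limit as $s\to0$ would be an orbit of $G$ starting outside $U$. Trajectories starting in $U$ are the same for $G\#sf$ and for $G$, and the two Hamiltonians agree along them. By (1), the continuous function $s\mapsto c(v*u,G\#sf)$ therefore takes values in the discrete set of actions of $G$ for small $s$, and so it is constant there. By (S3) and (S2),
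$$c(v*u,G)=c(v*u,G\#sf)\le c(v,G)+c(u,sg).$$

It remains to show that $c(u,sg)<0$ for small $s>0$. For such $s$, the Hamiltonian $sg$ is non-degenerate and its orbits are the critical points of $g$. By (S1) there are a critical point $p$ and an integer $i$ with
$$c(u,sg)=sg(p)+2Ni,\qquad \operatorname{ind}(p)+2Ni=2n-d.$$
By (S2) and (S4), $|c(u,sg)|\le s\max|g|$, which forces $i=0$ when $s$ is small. Hence $\operatorname{ind}(p)<2n$, and $c(u,sg)=sg(p)<0$. ∎

## 4. Proof of Theorem B

With $\lambda=2$, the assumption on $k$ reads $k\delta>4n$. Let $G_t=kH_{kt}$. Its orbits are the $x^k$ with $x\in\mathcal P$, and $\tilde{\mathcal A}_G(x^k)=k\tilde{\mathcal A}_H(x)$.

For $j\ge1$ put $c_j=c(u^j,G)$. Choose $x_j\in\mathcal P$ so that a capping of $x_j^k$ satisfies (1) for $v=u^j$. If $G$ is non-degenerate, make this choice by (S1). With $a_j=\tilde{\mathcal A}_H(x_j)$, we have
$$ka_j\le c_j+jd\le ka_j+2n. \tag{2}$$

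**The sequence $a_j$ is eventually constant.** Every orbit of the zero Hamiltonian has augmented action $0$, so (1) gives $c(u,0)\le 2n-d$. Then (S3) with $K=0$ gives $c_{j+1}+d\le c_j+2n$. Combining this with (2),
$$ka_{j+1}\le c_{j+1}+(j+1)d\le c_j+jd+2n\le ka_j+4n.$$
Thus $a_{j+1}-a_j<\delta$, and the definition of $\delta$ gives $a_{j+1}\le a_j$. A non-increasing sequence in a finite set is eventually constant. So there are an index $J$ and a level set $S$ of $\tilde{\mathcal A}_H$ with $x_j\in S$ for all $j\ge J$.

**Proof of (a).** Modulo $2N$, the index of $x_j^k$ does not depend on the capping, and by (S1) it equals $n-jd$. As $j$ ranges over the integers $j\ge J$, this takes $2N/\gcd(2N,d)$ different values modulo $2N$. So $S$ has at least that many elements.

**Proof of (b).** We apply Schwarz's counting idea inside $S$. Let $m=|S|$. By the Lemma, the sequence $c_j$ is strictly decreasing. For $j\geq J$, two of the orbits $x_j,\dots,x_{j+m}$ coincide, so the two corresponding spectral invariants differ by a non-zero multiple of $2N$. Hence $c_j-c_{j+m}\ge2N$. Summing $r$ such inequalities, and using (2) with $a_J=a_{J+rm}$, gives
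$$2Nr\le c_J-c_{J+rm}\le rmd+2n.$$
Dividing by $r$ and letting $r\to\infty$ gives $md\ge2N$. ∎

## 5. Proof of Theorem A

We use Floer's inequality: a non-degenerate $H$ satisfies $|\mathcal P|\ge\dim H^*(M;\mathbb F)$; see [F] and [HS]. In particular $\mathcal P$ is never empty, since a Hamiltonian without orbits would be non-degenerate. So we may assume $\ell\ge2$.

**Choice of $u$.** In both cases we find a non-nilpotent class $u$ whose degree $d>0$ satisfies
$$(\ell-1)d<2N. \tag{3}$$

In case (i), we have $u_0*(u_1*\cdots*u_\ell)^r=q^{\nu r}u_0\ne0$ for all $r\geq1$. By graded commutativity, none of $u_1,\dots,u_\ell$ is nilpotent. Let $u$ be a class of least degree among $u_1,\dots,u_{\ell-1}$. Then (3) holds. If $H$ is degenerate, then $u$ contains no negative powers of $q$, and $d<2N$ excludes positive ones, so $u\in H^d(M;\mathbb F)$.

In case (ii), take the given $u$. Then (3) holds, and $d<2N$ gives $D\ge|\mathcal P|\ge\dim H^*(M;\mathbb F)$. Multiplication by $u$ is thus an endomorphism of a free $\mathbb F[q,q^{-1}]$-module of rank at most $D$. If it were nilpotent, its $D$-th power would vanish, contrary to $u^D\ne0$.

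Since $0<d<2N$, the class $u$ has no component in $H^0(M;\mathbb F)\otimes\mathbb F[q,q^{-1}]$, so it is nilpotent for the cup product. If $\lambda=0$, there are no non-constant holomorphic spheres and $*$ is the cup product. Hence $\lambda>0$.

**Choice of $k$.** Only finitely many points of $M$ are initial points of contractible periodic orbits. For each such point $p$, the integer periods of these orbits are the multiples of a least one, $m_p$. Choose a prime $k$ larger than $2n\lambda/\delta$ and every $m_p$. Then $m_p\mid k$ implies $m_p=1$, so every contractible $k$-periodic orbit is $x^k$ for some $x\in\mathcal P$.

Take $k$ also larger than the order of every root of unity that is an eigenvalue of $d\varphi_{x(0)}$ for some $x\in\mathcal P$. If $H$ is non-degenerate, then so is every $x^k$.

Now apply Theorem B, using (a) if $H$ is non-degenerate and (b) otherwise. By (3), we get $|S|\ge2N/d>\ell-1$. ∎

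## 6. The convention in the degenerate case

Nothing in this section is used in the proofs. It explains why the degenerate case of Theorem A(i) must be read without negative powers of $q$.

First, if negative powers were allowed, one could replace $u_\ell$ by $q^{1-\nu}u_\ell$. This class has degree $2N-|u_1|-\dots-|u_{\ell-1}|>0$. Every relation in (i) would then become one with $\nu=1$, and the alternative "$\nu=1$ or $H$ is non-degenerate" would be void.

Second, the proof in [CGG] rests on the inequality of our Lemma, stated there as (AS9). That inequality is false for classes with negative powers of $q$. Take the monotone $(S^2)^3$, where $N=2$, and let $u=q^{-1}w$ with $w\in H^6$ dual to a point. Then $|u|=2$ and $u^2=q$. Multiplication by $q^{-1}$ raises spectral invariants by $\lambda N$, so $c(u,0)=2\lambda>0=c(1,0)$. By continuity, $c(1*u,G)>c(1,G)$ for every small Morse function $G$.

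We make no claim for degenerate $H$ together with such factors. When $N\ge n$ the question does not arise, because a class of positive degree then cannot contain negative powers of $q$.
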